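\documentclass[aps,amsmath,amssymb,showpacs,showkeys]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Rate of the Dirichlet limit of the Casimir energy for singular potentials of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Casimir energy of a scalar field is studied for several non-negative singular potentials of arbitrary shape, with the zeta-function renormalized by subtracting the infinitely separated potentials. The deviation of this energy from its Dirichlet value is determined up to constant factors. It is proved to be comparable with the vacuum polarization of the Dirichlet problem integrated over a skin layer. No smoothness is assumed, and the constants do not depend on the gaps, on the sizes of the bodies or on the mass. A power bound on the relative deviation, uniform in the shape, follows. For delta potentials of strength $\lambda$ the $1/\lambda$ law of parallel plates is shown to be the fastest possible and to hold for closed Lipschitz surfaces. It fails for every plate with a smooth edge, where the law is $\ln\lambda/\lambda$. The coefficients of both laws are found. For gratings the convergence can be slower than any prescribed power. For step potentials the rate is obtained uniformly in the width.
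\end{abstract}
\pacs{11.10.Gh; 03.70.+k}
\keywords{zeta-function; Casimir effect; singular potentials; Dirichlet limit}

\maketitle

\section{Introduction}

Semi-transparent boundaries remain an active subject in the theory of the Casimir effect. Such a boundary is modelled by a delta potential of strength $\lambda$, and the ideal boundary should return in the Dirichlet limit $\lambda\to\infty$ \cite{BHR,Mil04}. With conventional counterterms the energy diverges in this limit \cite{Gra}. Khusnutdinov \cite{Khu} traced the divergence to the energy of the isolated potentials and proposed to subtract it from the zeta-function. For three solvable planar models he found that the remainder stays finite in the Dirichlet limit, in the massless limit, and when a step potential shrinks to a delta-function.

For bodies of general shape this subtraction leads to the determinant of multiple scattering theory \cite{KK,EGJK,MW}. Its finiteness and sign for positive potentials were studied with random walks in Ref.~\cite{Sch}. It has been justified as a trace formula for smooth Dirichlet obstacles \cite{HSW}, and recently for Lipschitz obstacles and other boundary conditions \cite{HS}. Plates with edges have been treated at weak coupling \cite{WMP} and at infinite coupling \cite{GK}. These works leave open how far the energy at large finite coupling is from the Dirichlet energy. For parallel plates the explicit formulas give a correction of order $1/\lambda$. To our knowledge the rate has not been determined for general shapes.

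Related rates are known for classical boundary problems. For resolvents, $1/\lambda$ is the best possible rate of large coupling convergence, and there is an abstract criterion for attaining it \cite{BD}. Logarithms appear at the junction of a Neumann and a strong Robin condition in the plane \cite{CD}. The response of a rough electrode was related to the moments of harmonic measure in Ref.~\cite{HL}. The closest result is that of David {\it et al.} \cite{Dav}. They proved that the deficit of the total flux in a Robin problem is comparable with a sum of squared harmonic measures of small boundary boxes. Their theorem concerns one harmonic function in a bounded domain, of dimension at least three, with interior corkscrews and Harnack chains. The last condition excludes plates which are accessible from both sides. The Casimir energy involves all modes, all frequencies and all repeated reflections.

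In this paper we find the rate for the Casimir energy itself, with no condition on the complement of the bodies. In Sec.~\ref{Sec:Zeta} we assign a skin depth $r$ to a potential ($r=1/\lambda$ for a delta potential) and obtain an exact expression for the difference between the energy $E$ and the Dirichlet energy $E_D$. In Sec.~\ref{Sec:Limit} we prove the main result,
\[
E-E_D\asymp\sum_j\frac1{r^2}\int_{\dist(x,K_j)<r}
\left[\langle\phi^2(x)\rangle_{K_j}-\langle\phi^2(x)\rangle_{\rm all}\right]d^Nx .
\]
Here $K_j$ are the bodies, the averages are taken with the Dirichlet condition on one body or on all of them, and $\asymp$ means bounds from both sides with constant factors. We also show there that the Dirichlet limit is uniform in the shape. In Sec.~\ref{Sec:Models} we consider four model potentials: closed surfaces, steps, plates with edges and a grating. In the last two the $1/\lambda$ law is false.

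\section{The zeta-function for potentials of arbitrary shape}\label{Sec:Zeta}

\subsection{The potentials}

Consider a real scalar field of mass $m\ge0$ in $N+1$ dimensions, $N\ge2$, with spatial operator $D=-\triangle+m^2+\sum_{j=1}^JV_j$, $J\ge2$. Each $V_j$ is a finite non-negative measure with compact support $K_j$, and the distances between the supports are at least $a>0$. We write $B(x,t)$ for an open ball and $K^t=\{x:\dist(x,K)<t\}$.

Fix $A\ge1$ and $\gamma>0$. We say that a potential $V$ with support $K$ has {\it skin depth} $r$ if
\be\label{skin}
V(B(z,r))\ge A^{-1}r^{N-2}\quad(z\in K),\qquad
V(B(x,t))\le A\,t^{N-2}(t/r)^\gamma\quad(x\in\mathbb R^N,\ t\le r).
\ee
The main example is $V=\lambda\sigma$, where $\sigma$ is {\it regular} of dimension $d$, $N-2<d\le N$, up to a length $L$:
\be\label{regular}
\sigma(B(z,t))\ge A^{-1}t^d\quad(z\in K),\qquad
\sigma(B(x,t))\le At^d\quad(x\in\mathbb R^N),\qquad t\le L .
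\ee
Then $\gamma=d-N+2$ and $r=\lambda^{-1/\gamma}$, provided $r\le L$. Delta potentials have $d=N-1$ and step potentials have $d=N$. Fractal supports are allowed.

For $k>0$ let $H$ be the Sobolev space $H^1(\mathbb R^N)$ with the scalar product
\[
(u,v)=\int(\nabla u\cdot\nabla v+k^2uv)\,d^Nx .
\]
Solutions of $\triangle u=k^2u$ will be called $k$-harmonic. For a Lipschitz cutoff $\eta$ one has
\be\label{cut}
\|\eta v\|^2=(v,\eta^2v)+\int|\nabla\eta|^2v^2 .
\ee
Let $H_K$ be the closure of $C_c^\infty(\mathbb R^N\setminus K)$ in $H$, and let $\Pi$ be the projector onto its orthogonal complement. Thus $\Ran\Pi$ consists of the functions which are $k$-harmonic outside $K$. We denote by $G(|x-y|)$ the kernel of $R_0=(-\triangle+k^2)^{-1}$ and by $G_K(x,y)$ the Dirichlet Green function.

By Eq.~(\ref{skin}) the convolution $G*V$ is bounded. By the Schur test, $V[v]=\int v^2dV$ therefore extends from smooth functions to a bounded form $(\hat Vv,v)$ on $H$, and this form vanishes on $H_K$. The resolvent of $-\triangle+V$ is
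\be\label{P}
R=(1-P)R_0,\qquad P=\hat V(1+\hat V)^{-1},\qquad 0\le P\le\Pi .
\ee
A Dirichlet body is obtained by replacing $\hat V_j$ with $t\Pi_j$ and taking the strong limit $t\to\infty$. Hence any group of bodies, Dirichlet or not, is described by an operator $P$ with $0\le P\le\Pi$.

\subsection{The renormalized energy}

The prescription of Ref.~\cite{Khu} is $E=\frac12\widetilde\zeta(-\frac12)$, where
\be\label{zeta}
\widetilde\zeta(s)=\frac{\sin\pi s}{\pi}\int_m^\infty dk\,(k^2-m^2)^{-s}\frac{\partial\ln\Psi}{\partial k},\qquad
\frac{\partial\ln\Psi}{\partial k^2}=\Tr\Big[R-R_0-\sum_j(R_j-R_0)\Big],
\ee
and $\Psi(\infty)=1$. Here $R$ belongs to the whole system and $R_j$ to one body. We need the known determinant form of $\Psi$ \cite{KK,HSW} for rough supports, so we derive it.

Take two groups of bodies with supports $K$ and $K'$. Let $\eta$ be smooth, $0\le\eta\le1$, equal to $1$ on $K'^{\,a/4}$ and to $0$ outside $K'^{\,a/2}$, with $|\nabla\eta|\le5/a$. Then $\Pi'\Pi=\Pi'\eta\Pi$. This operator is of trace class, because $\eta\Pi$ maps $H$ to smooth functions with a fixed compact support. For $f\in\Ran\Pi'$ we have $\|f\|^2=(f,\eta f)=((1-\Pi)f,\eta f)$ and $\|\eta f\|\le(1+5/ka)\|f\|$. Therefore, on $\Ran\Pi'$,
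\be\label{T}
T\equiv1-\Pi'\Pi\Pi'\ge(1+5/ka)^{-2}.
\ee
Let $e_n$ be an orthonormal basis of $\Ran\Pi$. Outside $K$ the sum $\sum e_n(x)e_n(y)$ equals $G-G_K$, which is at most $G(\dist(y,K))$ by the maximum principle. Equation (\ref{cut}) gives $\|\Pi'e_n\|^2\le\|\eta e_n\|^2=\int|\nabla\eta|^2e_n^2$, and so $\Tr\Pi\Pi'\le G(a/2)\int|\nabla\eta|^2$. The determinant $\det(1-PP')=\det(1-P'^{1/2}PP'^{1/2})$ decreases in $P$ and, by symmetry, in $P'$. With $-\ln(1-y)\le y[1-\ln(1-y)]$ we get
\be\label{finite}
0\le-\ln\det(1-PP')\le G(a/2)\left[1+2\ln(1+5/ka)\right]\int|\nabla\eta|^2 .
\ee
The right side decays exponentially at large $k$ and grows at most as $\ln^2k$ at small $k$.

The operator $P_\cup$ of the united group obeys $1-P_\cup=(1-P')(1-PP')^{-1}(1-P)$. For finite potentials this is the identity $1+\hat V+\hat V'=(1+\hat V)(1+\hat V')-\hat V\hat V'$, and Eq.~(\ref{T}) lets us pass to Dirichlet bodies. It may be rewritten as
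\[
P+P'-P_\cup=PP'(1-PP')^{-1}(1-P)+P'P(1-P'P)^{-1}(1-P').
\]
From Eq.~(\ref{P}), $\partial P/\partial k^2=-(1-P)R_0P$. The smoothing property above allows differentiation in trace norm, and the last two formulas give
\[
\frac{\partial}{\partial k^2}\ln\det(1-PP')=\Tr\left[(P+P'-P_\cup)R_0\right].
\]
This is the trace in Eq.~(\ref{zeta}) for two groups. Consequently, adding a body $P$ to a group $P'$ multiplies $\Psi$ by $\det(1-PP')$. Integration by parts yields
\be\label{E}
E=\frac1{2\pi}\int_0^\infty d\xi\,\ln\Psi(k),\qquad k=\sqrt{\xi^2+m^2}.
\ee
This energy is finite and non-positive. Its value when all bodies are Dirichlet is denoted by $E_D$.

\subsection{Deviation from the Dirichlet energy}

From now on $K=K_j$ is one body, $V=V_j$, and $K'$ is the union of the other bodies. The transparency of the body is measured by $\Theta=\Pi-P=\Pi(1+\hat V)^{-1}\Pi$, that is,
\be\label{var}
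(\Theta f,f)=\sup_{v\in H}\left\{2(\Pi f,v)-\|v\|^2-V[v]\right\}.
\ee

Let ${\cal W}$ be the orthogonal complement of $H_{K\cup K'}$ in $H_K$. Its elements vanish on $K$ and are $k$-harmonic outside $K\cup K'$. By Eq.~(\ref{T}), the map $f\mapsto w=(1-\Pi)f$ is a bijection of $\Ran\Pi'$ onto ${\cal W}$, with $\|w\|=\|T^{1/2}f\|$. Choose an orthonormal basis $w_n=(1-\Pi)f_n$ of ${\cal W}$. Then $T^{1/2}f_n$ is an orthonormal basis of $\Ran\Pi'$, and
\be\label{W}
W_k(x,y)\equiv\sum_nw_n(x)w_n(y)=G_K(x,y)-G_{K\cup K'}(x,y),\qquad
0\le W_k(x,y)\le G(\dist(y,K')).
\ee
The inequalities follow from the maximum principle. The other bodies lower the Dirichlet vacuum polarization near $K_j$ by
\be\label{Phi}
\Phi_j(x)=\langle\phi^2(x)\rangle_{K_j}-\langle\phi^2(x)\rangle_{\rm all}=\frac1\pi\int_0^\infty d\xi\,W_k(x,x).
\ee

Put $Q=P'^{1/2}$ and $Z=Q(1-Q\Pi Q)^{-1/2}$, both acting in $\Ran\Pi'$. When the body $j$ is made Dirichlet, $\ln\Psi$ decreases by
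\be\label{Dj}
{\cal D}_j(P')=\ln\frac{\det(1-QPQ)}{\det(1-Q\Pi Q)}=\ln\det(1+Z^*\Theta Z)\ge0 .
\ee
For $P'=\Pi'$ we have $Z=T^{-1/2}$, and $Z^*\Theta Z$ becomes the operator $X_j$ with matrix elements $(\Theta f_n,f_l)$. In general $1-Q\Pi Q\ge QTQ$, whence $ZZ^*\le T^{-1}$ and ${\cal D}_j(P')\le\Tr X_j$. We make the bodies Dirichlet one after another. Any of them may be taken last, so
\be\label{sandwich}
\max_j\ln\det(1+X_j)\le\ln\frac{\Psi}{\Psi_D}=\sum_j{\cal D}_j\le\sum_j\Tr X_j .
\ee

\section{The Dirichlet limit}\label{Sec:Limit}

In this section $c$, $C$, $c_0$, $c_1$ and $\alpha$ are positive constants which depend only on $N$, $A$ and $\gamma$. We shall prove the following statement.

{\it Let each $V_j$ have skin depth $r_j\le c_0\min(a,1/m)$. Then}
\be\label{main}
c\max_jS_j(r_j)\le E-E_D\le C\sum_jS_j(r_j),\qquad
S_j(r)=\frac1{r^2}\int_{K_j^r}\Phi_j(x)\,d^Nx .
\ee

\subsection{Upper bound}

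Choose a maximal set of points $z_i\in K$ with mutual distances at least $r$. The balls $B(z_i,2r)$ cover $K^r$. The balls $B_i=B(z_i,3r)$ have bounded overlap, and their closures do not meet $K'$. Let $V^{(i)}$ be the restriction of $V$ to $B(z_i,r)$. Let $p_i$ solve $-\triangle p_i=V^{(i)}$ in $B_i$ and vanish on $\partial B_i$ and outside. The use of such potentials is familiar from Bourgain's estimate of harmonic measure \cite{Bou}.

The Green function of $B_i$ is at most $C\int_{|x-y|}^{6r}t^{1-N}dt$. Hence Eq.~(\ref{skin}) gives
\be\label{p}
0\le p_i\le C,\qquad\int|\nabla p_i|^2=\int p_i\,dV^{(i)}\le Cr^{N-2},\qquad V[p_i]\le Cr^{N-2}.
\ee
Green's formula for $v\in H$ reads
\be\label{green}
\int\nabla v\cdot\nabla p_i=\int v\,dV^{(i)}-\oint_{\partial B_i}v\,b_i\,dS,\qquad c/r\le b_i\le C/r ,
\ee
where $b_i$ is the Poisson kernel of $B_i$ integrated with $V^{(i)}$.

Let $v_i$ be the average of $v$ over $\partial B_i$ with weight $b_i$. Equations (\ref{p}), (\ref{green}) and the Schwarz inequality give $r^{N-2}v_i^2\le C(\int_{B_i}|\nabla v|^2+V^{(i)}[v])$. The Poincar\'e and trace inequalities in a ball give $\int_{B_i}(v-v_i)^2\le Cr^2\int_{B_i}|\nabla v|^2$. Summing over $i$ we obtain
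\be\label{poincare}
\frac1{r^2}\int_{K^r}v^2\le C\Big(\int_{K^{3r}}|\nabla v|^2+V[v]\Big).
\ee

Take cutoffs $\chi$ and $\eta$ with gradients at most $C/r$. Let $\chi=1$ on $K^{r/4}$ and $\chi=0$ outside $K^{r/2}$, and let $\eta=1$ on $K^{r/2}$ and $\eta=0$ outside $K^r$. Let $f\in\Ran\Pi'$ and $w=(1-\Pi)f$. Since $(1-\chi)v\in H_K$ and $\chi v\in H_{K'}$,
\be\label{charge}
(\Pi f,v)=(\Pi f,\chi v)=-(w,\chi v)=-(\eta w,\chi v).
\ee
By Eq.~(\ref{poincare}), $\|\chi v\|^2\le C(\|v\|^2+V[v])$. Further, $\eta^2w\in H_{K\cup K'}$, so Eq.~(\ref{cut}) gives $\|\eta w\|^2\le Cr^{-2}\int_{K^r}w^2$. We insert these bounds in Eq.~(\ref{var}) and then apply Eq.~(\ref{poincare}) to $w$, for which $V[w]=0$:
\[
(\Theta f,f)\le\frac C{r^2}\int_{K^r}w^2\le C\|w\|^2 .
\]
It follows that for every $k>0$
\be\label{upper}
\Tr X_j\le\frac C{r^2}\int_{K^r}W_k(x,x)\,d^Nx,\qquad\|X_j\|\le C .
\ee
The first inequality, with Eqs.~(\ref{E}) and (\ref{sandwich}), proves the upper bound in Eq.~(\ref{main}). The second shows that the determinant is controlled by the trace however large the bodies are:
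\be\label{dettrace}
\ln\det(1+X_j)\ge c\Tr X_j .
\ee

\subsection{Lower bound}

Let $kr\le1$ and put $v=\sum t_ip_i$ in Eq.~(\ref{var}). By Eq.~(\ref{p}) and the bounded overlap, $\|v\|^2+V[v]\le Cr^{N-2}\sum t_i^2$. We optimize over $t_i$ for each $f_n$ and sum over $n$. The result is
\be\label{test}
\Tr X_j\ge c\,r^{2-N}\sum_{i,n}(\Pi f_n,p_i)^2,\qquad
(\Pi f_n,p_i)=-(w_n,p_i)=\oint_{\partial B_i}w_nb_i\,dS-k^2\int w_np_i .
\ee
The modes $w_n$ change sign, but their kernel $W_k$ does not, and we use this as follows.

Denote by $\bar w(z,t)$ the mean of $w$ over $\partial B(z,t)$. A non-negative $w\in{\cal W}$ is subharmonic outside $K'$. To see this, test its equation with $\psi\min(w/\epsilon,1)$, where $\psi\ge0$, and let $\epsilon\to0$. Comparison with the Poisson integral then gives
\be\label{sub}
w(x)\le C\bar w(z_i,3r)\quad\mbox{in }B(z_i,2r),\qquad\int_{B_i}w\le Cr^N\bar w(z_i,3r).
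\ee
These inequalities apply to $W_k(x,y)$ in each variable. Let $M_i=\sum_n\bar w_n(z_i,3r)^2$ be the mean of $W_k$ over $\partial B_i\times\partial B_i$. Then
\be\label{WM}
\frac1{r^2}\int_{K^r}W_k(x,x)\,d^Nx\le Cr^{N-2}\sum_iM_i .
\ee
In the same way, by Eqs.~(\ref{p}), (\ref{green}) and $W_k\ge0$,
\[
\sum_n\Big(\oint w_nb_i\,dS\Big)^2\ge c\,r^{2N-4}M_i,\qquad
\sum_n\Big(\int w_np_i\Big)^2\le Cr^{2N}M_i .
\]
The triangle inequality in $\ell^2$ shows that the term with $k^2$ in Eq.~(\ref{test}) has relative size at most $Ck^2r^2$. Thus there is $c_1\le1/2$ such that
\be\label{lower}
\Tr X_j\ge c\,r^{N-2}\sum_iM_i\qquad\mbox{for }k\le k_1=c_1/r .
\ee

It remains to show that the region $k>k_1$ cannot dominate $\Phi_j$. Let $I(t)$ be the mean of $e^{tx_1}$ over the unit sphere, and put $\rho=a/3$. Take $y\in K^{a/2}$ and $z\in K'^{\,a/6}$. The function $G_K(\cdot,y)$ is $k$-harmonic in $B(z,\rho)$, so its mean over $\partial B(z,\rho)$ equals $I(k\rho)G_K(z,y)$. This product decreases with $k$, because $G_K$ does. Now $W_k(\cdot,y)$ vanishes on $K$ and equals $G_K(\cdot,y)$ on $K'$. Moreover, $W_{k'}(\cdot,y)$ with $k'<k$ is a supersolution of its equation. By the maximum principle,
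\be\label{mono}
I(k\rho)\,W_k(y,y)\ \mbox{ is a non-increasing function of }k .
\ee
Choose $c_0=c_1/3$, so that $k_1\rho\ge1$ and $m\le k_1/2$. The function $\ln I$ is convex and increasing. Hence $W_k\le e^{-c\rho(k-k_1)}W_{k_1}$ for $k>k_1$, where also $d\xi\le2\,dk$, while $W_k\ge W_{k_1}$ for $k<k_1$. Therefore
\be\label{tail}
\int_{k>k_1}d\xi\,W_k(y,y)\le Ck_1W_{k_1}(y,y)\le C\int_{k\le k_1}d\xi\,W_k(y,y).
\ee
Equations (\ref{sandwich}), (\ref{dettrace}), (\ref{WM}), (\ref{lower}) and (\ref{tail}) give the lower bound in Eq.~(\ref{main}).

For $m>0$ the result also holds for the free energy at any temperature. The integrals over $\xi$ become Matsubara sums with some spacing $h$, and Eq.~(\ref{tail}) remains true with the factor $k_1$ in its middle term replaced by $k_1+h$.

\subsection{Uniformity in the shape}

Let $V_j=\lambda\sigma_j$, where all $\sigma_j$ obey Eq.~(\ref{regular}). Put $r=\lambda^{-1/\gamma}$ and $\ell=\min(a,L,1/m)$.

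{\it There is an exponent $\alpha>0$ such that, for every such system and every $\lambda>0$,}
\be\label{uniform}
0\le\frac{E-E_D}{|E_D|}\le CJ\left(\frac r\ell\right)^\alpha .
\ee

Put $r_0=c_0\ell$. Since $E_D\le E\le0$, we may assume that $3r\le r_0$. Let $w\in{\cal W}$ be non-negative, so that $\mu=\triangle w$ is a non-negative measure outside $K'$. For $z\in K$ and $t\le2r_0$ we have
\be\label{mu}
c\,\bar w(z,t)\le t^{2-N}\mu(B(z,t))\le C\left[\bar w(z,3t/2)-\bar w(z,t)\right].
\ee
The right inequality follows from the Gauss law $\partial_t\bar w=\mu(B(z,t))/|\partial B(z,t)|$. For the left one, apply Eq.~(\ref{green}) in $B(z,t)$ to the potential $(t/3)^{-\gamma}\sigma$, whose skin depth is $t/3$. It gives $\oint wb\,dS=\int p\,d\mu\le C\mu(B(z,t))$.

Equation (\ref{mu}) implies $\bar w(z,3t/2)\ge(3/2)^\alpha\bar w(z,t)$ with some $\alpha>0$. Let $y_l\in K$ be the points chosen at the scale $r_0$, and assign each $z_i$ to one $y_l$ with $|z_i-y_l|<r_0$. We iterate the last inequality and use Eq.~(\ref{sub}) at the scale $r_0$. This gives the first of the estimates
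\[
\bar w(z_i,3r)\le C(r/r_0)^\alpha\,\bar w(y_l,3r_0),\qquad
r^{N-2}\sum_{i\to l}\bar w(z_i,3r)\le C\mu(B(y_l,2r_0))\le Cr_0^{N-2}\bar w(y_l,3r_0).
\]
The second follows from both halves of Eq.~(\ref{mu}) and the bounded overlap. We apply the first estimate to one variable of $W_k$ and the second to the other:
\[
r^{N-2}\sum_iM_i(r)\le C(r/r_0)^\alpha\,r_0^{N-2}\sum_lM_l(r_0).
\]
The left side is bounded below by Eq.~(\ref{WM}). For $k\le c_1/r_0$ the right side is bounded above by Eq.~(\ref{lower}), written for the coupling $\lambda_0=r_0^{-\gamma}$. We integrate over this region and use Eqs.~(\ref{tail}), (\ref{dettrace}) and (\ref{sandwich}). The result is
\[
S_j(r)\le C(r/r_0)^\alpha\left[E(\lambda_0)-E_D\right]\le C(r/r_0)^\alpha|E_D| .
\]
Together with Eq.~(\ref{main}) this proves Eq.~(\ref{uniform}).

\section{Model potentials}\label{Sec:Models}

In this section the geometry is fixed, and constants may depend on it. To obtain exact coefficients for $V_j=\lambda\sigma_j$, with regular $\sigma_j$, we need one more consequence of Eq.~(\ref{sandwich}). Suppose that $\tau(\lambda)\to0$ as $\lambda\to\infty$ and that, for each body,
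\be\label{hyp}
(\Theta f_n,f_n)/\tau\to t_{jn}(k),\qquad(\Theta f_n,f_n)/\tau\le h_{jn}(k),\qquad\int d\xi\sum_nh_{jn}<\infty .
\ee
Then
\be\label{limit}
\lim_{\lambda\to\infty}\frac{E-E_D}{\tau}=\frac1{2\pi}\sum_j\int_0^\infty d\xi\sum_nt_{jn}(k).
\ee

The upper limit follows from Eq.~(\ref{sandwich}) by dominated convergence. For the lower limit we first note that $\sigma[v]=0$ implies $v\in H_K$. Indeed, Eq.~(\ref{poincare}) with $r\to0$ shows that $v$, and hence $\nabla v$, vanishes almost everywhere on $K$, and then that $\|\chi v\|\to0$. Therefore $P'\to\Pi'$ strongly, and the vectors $\tilde f_n=ZT^{1/2}f_n$ tend to $f_n$. For almost every $k$, Eq.~(\ref{hyp}) gives $\|\Pi'\Theta\Pi'\|\le\Tr X_j=O(\tau)$. Hence $(\Theta\tilde f_n,\tilde f_n)/\tau\to t_{jn}$, and Eq.~(\ref{Dj}) gives ${\cal D}_j\ge[1-O(\tau)]\sum_n(\Theta\tilde f_n,\tilde f_n)$. Fatou's lemma completes the proof.

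To check Eq.~(\ref{hyp}) we use the seminorm $[w]=(1+k)^q\|w\|_{L^2(K^{a/2})}$, with a sufficiently large $q=q(N)$. By Eq.~(\ref{W}),
\be\label{summable}
\int_0^\infty d\xi\sum_n[w_n]^2\le C\int_0^\infty d\xi\,(1+k)^{2q}G(a/2)<\infty .
\ee

\subsection{Closed singular potentials $V=\lambda\delta_\Sigma$}\label{Sec:Closed}

We begin with arbitrary regular $\sigma_j$. The substitution $v\to v/\lambda$ in Eq.~(\ref{var}) gives
\[
\lambda(\Theta f,f)=\sup_v\left\{2(\Pi f,v)-\lambda^{-1}\|v\|^2-\sigma[v]\right\},
\]
which increases with $\lambda$. By the Riesz theorem its limit is $\int\nu^2d\sigma$ if $(\Pi f,v)=\int\nu v\,d\sigma$ with some $\nu\in L^2(\sigma)$, and is infinite otherwise. The function $\nu$ is the charge density induced on the grounded body. Define
\be\label{pressure}
{\cal P}(x)=\frac1{2\pi}\int_0^\infty d\xi\sum_n\nu_n(x)^2 ,
\ee
with the convention that a charge without a square integrable density has infinite norm. Then
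\be\label{first}
\lim_{\lambda\to\infty}\lambda(E-E_D)=\sum_j\int{\cal P}\,d\sigma_j\in(0,\infty].
\ee
If the right side is finite, this is Eq.~(\ref{limit}) with $h_{jn}=t_{jn}$. If it is infinite, we use Eqs.~(\ref{sandwich}), (\ref{dettrace}) and monotone convergence. It is not zero, because $f=R_0\sum_{i\ne j}\sigma_i$ belongs to $\Ran\Pi'$ and is positive everywhere, so that $\Pi f\ne0$. Thus {\it the convergence is never faster than $1/\lambda$}. Equation (\ref{first}) is the counterpart, for the energy, of the criterion for resolvents in Ref.~\cite{BD}.

Now let $\sigma_j$ be the area measure on $\Sigma_j=\partial\Omega_j$, where $\Omega_j$ are bounded Lipschitz domains with disjoint closures. Every $w\in{\cal W}$ vanishes in $\Omega_j$, and Eq.~(\ref{charge}) shows that $\nu=\partial_nw$. We use the Rellich--Ne\v cas estimate (Ref.~\cite{McL}, Theorem 4.24): in a bounded Lipschitz domain, $u\in H_0^1$ and $\triangle u\in L^2$ imply $\|\partial_nu\|_{L^2}\le C\|\triangle u\|_{L^2}$. We apply it outside $\Omega_j$ to $w$ multiplied by a smooth cutoff. With Eq.~(\ref{cut}) this gives $\|\nu\|_{L^2}\le C[w]$. By Eq.~(\ref{summable}) the limit (\ref{first}) is finite. Hence {\it for closed Lipschitz surfaces, polyhedra included,}
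\be\label{closed}
E=E_D+\frac1\lambda\sum_j\oint_{\Sigma_j}{\cal P}\,dS+o(1/\lambda).
\ee
Here ${\cal P}=\frac12[\langle(\partial_n\phi)^2\rangle_{K_j}-\langle(\partial_n\phi)^2\rangle_{\rm all}]$ is the Dirichlet Casimir pressure caused by the other bodies.

This agrees with the planar result. For a delta plate facing a Dirichlet plate, Ref.~\cite{Khu} gives $\Psi=1-\lambda e^{-2ka}/(2k+\lambda)$. To first order this amounts to the shift $a\to a+1/\lambda$, which raises the energy per unit area by ${\cal P}/\lambda$.

\subsection{Step function potentials}

For the same domains let $V_j=\lambda/\epsilon$ in the layer $K_j=\{x\in\overline\Omega_j:\dist(x,\Sigma_j)\le\epsilon\}$, and $V_j=0$ elsewhere. In Lipschitz charts, a small ball of radius $t$ meets the layer in a volume at most $Ct^{N-1}\min(t,\epsilon)$. If its centre is in the layer, the volume is at least $ct^{N-1}\min(t,\epsilon)$. So Eq.~(\ref{skin}) holds for small $r=\max(1/\lambda,\sqrt{\epsilon/\lambda})$, with $\gamma=1$ and with $A$ independent of $\epsilon$.

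For $f\in\Ran\Pi'$ the function $(1-\Pi)f$ is the same for the layer as for the surface $\Sigma_j$, since in both cases it vanishes in $\Omega_j$. Hence $E_D$ and $S_j(r)$ are those of Sec.~\ref{Sec:Closed}. There, Eqs.~(\ref{main}) and (\ref{closed}) imply $\sum_jS_j(r)\asymp r$. A second application of Eq.~(\ref{main}) gives
\be\label{step}
E-E_D\asymp\max\left(\frac1\lambda,\sqrt{\frac\epsilon\lambda}\right)
\ee
{\it uniformly in $\epsilon$}, whenever the right side is small. The sharp limit $\epsilon\to0$ and the Dirichlet limit may therefore be taken jointly along any path. For a solid step of height $V_0$ the rate is $V_0^{-1/2}$.

\subsection{Plates with edges}

Let $V_j=\lambda\delta_{\Sigma_j}$, where some of the $\Sigma_j$ are plates. By a plate we mean a compact connected $C^\infty$ hypersurface with a non-empty $C^\infty$ rim $\Gamma_j$. The remaining surfaces are closed, as in Sec.~\ref{Sec:Closed}, and enclose no other body.

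Continue a plate $\Sigma$ slightly beyond its rim. Near $\Gamma$, let $x_2$ be the signed distance to the continued surface. Let $x_1$ be the signed distance along it from the foot point to $\Gamma$, positive on $\Sigma$, and let $y$ be the corresponding point of $\Gamma$. Put $x_1+ix_2=\rho e^{i\theta}$, $0<\theta<2\pi$, and $U=\rho^{1/2}\sin(\theta/2)$. The metric coefficients in the $(x_1,x_2)$ directions are Euclidean up to $O(\rho)$, so
\[
\triangle U=O(\rho^{-1/2}),\qquad\triangle U^2=\frac1{2\rho}+O(1).
\]
In a thin tube $\rho<\rho_0$ the function $U-U^2$ is therefore positive and superharmonic off $\Sigma$. On the surface of the tube, elliptic regularity gives $|w|\le C[w]U$ for $w\in{\cal W}$. By the maximum principle the same bound holds inside. Elliptic estimates in balls of radius comparable with $\rho$ then give $|\nabla^lw|\le C[w]\rho^{1/2-l}$ for $l\le2$.

We may now integrate by parts in Eq.~(\ref{charge}), with no contribution from the rim. We find $(\Pi f,v)=\int_\Sigma\nu v\,dS$ for Lipschitz $v$, where $\nu$ is the sum of the normal derivatives of $w$ on the two faces, and
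\be\label{nu}
|\nu|\le C[w]x_1^{-1/2},\qquad|\nabla\nu|\le C[w]x_1^{-3/2}.
\ee

Put $r=1/\lambda$ and let $\Sigma(r)$ be the plate without the strip $x_1<r$. In a plane disc one has
\[
\Big(\int_0^rx_1^{-1/2}|v(x_1,0)|\,dx_1\Big)^2\le Cr\Big(\int_{\rho<r}|\nabla v|^2+\frac1r\int_0^rv(x_1,0)^2dx_1\Big).
\]
By scaling it suffices to take $r=1$. The inequality then follows from the Poincar\'e inequality and the boundedness of the trace from $H^1$ to $L^4$. We integrate it along the rim. It shows that the strip, together with the term $-\|v\|^2$, contributes at most $C[w]^2r$ to the supremum (\ref{var}). On $\Sigma(r)$ we use $2\nu v-\lambda v^2\le\nu^2/\lambda$.

For a bound from below we take
\[
v=\lambda^{-1}\nu(x_1,y)\,\psi(x_1)\max(1-|x_2|/x_1,0).
\]
Here $\psi$ is piecewise linear, equals $1$ on $[2r,\rho_0/4]$, and vanishes outside $[r,\rho_0/2]$. By Eq.~(\ref{nu}), at fixed $k$ we have $\|v\|^2=O(\lambda^{-2}\int_r^{\rho_0}x_1^{-2}dx_1)=O(1/\lambda)$. The part of $\Sigma(r)$ where $\psi\ne1$ contributes $O(1)$ to $\int\nu^2dS$. The two bounds give
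\be\label{edgeform}
\int_{\Sigma(1/\lambda)}\nu^2dS-O(1)\le\lambda(\Theta f,f)\le\int_{\Sigma(1/\lambda)}\nu^2dS+C[w]^2\le C[w]^2\ln\lambda
\ee
for large $\lambda$.

We use the leading term of the classical edge expansion \cite{CDD}: a finite energy solution which vanishes on both faces of a smooth screen has the form $w=g(y)U+o(\rho^{1/2})$, with continuous $g$, and this expansion may be differentiated. Thus $x_1^{1/2}\nu\to g(y)$. By Eqs.~(\ref{nu}), (\ref{edgeform}) and (\ref{summable}), the conditions (\ref{hyp}) hold with $\tau=\ln\lambda/\lambda$ and $t_{jn}=\oint g_n^2\,d\Gamma$. For the closed surfaces $t_{jn}=0$. We conclude that {\it in the presence of plates with edges}
\be\label{edge}
E=E_D+\frac{\ln\lambda}{\lambda}\Big[\sum_j\oint_{\Gamma_j}\kappa\,d\Gamma+o(1)\Big],\qquad
\kappa(y)=\lim_{x_1\to0}x_1{\cal P}=\frac1{2\pi}\int_0^\infty d\xi\sum_ng_n(y)^2 .
\ee
For $N=2$ the integral is a sum over end points. The unit of length in the logarithm affects only the remainder.

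{\it The coefficient $\kappa$ is strictly positive at every point of every rim.} Indeed, take $w_1$ proportional to $(1-\Pi)R_0\sum_{i\ne j}\sigma_i$. This function is positive on the complement of the plate, which is connected. At fixed $k$ the function $U+U^2$ is a subsolution in a sufficiently thin tube. Hopf's lemma gives $w_1\ge c(U+U^2)$ on the surface of that tube, and the maximum principle extends this to its interior. Hence $g_1>0$, and the logarithm is always present.

\subsection{A grating}

Finally we show that the exponent in Eq.~(\ref{uniform}) cannot be made independent of $A$. Fix $0<\beta<1/2$, write $z=x_1+ix_2$ in Cartesian coordinates, and set
\[
h(z)=|z|+h_0(z),\qquad h_0(z)=\sum_{n=-\infty}^\infty2^{-n\beta}\ln|1-2^nz| .
\]
The series is harmonic except at $0$ and at the points $2^{-n}$, and it obeys $h_0(2z)=2^\beta h_0(z)$. Hence $h\le C|z|^\beta$ for $|z|\le1$. For ${\rm Re}\,z\le0$ all its terms are non-negative, and $h\ge c|z|^\beta$. Since $h\to-\infty$ as $z\to1$, there is $\vartheta\in(0,1)$ with $h<0$ on $[1,1+\vartheta]$. We take for the first body the flat grating
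\[
K_1=F\times\{0\}\times[0,1]^{N-2},\qquad F=\{0\}\cup\bigcup_{n\ge0}\left[2^{-n},(1+\vartheta)2^{-n}\right],
\]
with a delta potential of strength $\lambda$. An interval of radius $t\le1$ centred in $F$ meets $F$ in a length at least $\vartheta t/8$. So the area measure obeys Eq.~(\ref{regular}) with $d=N-1$. The other bodies are arbitrary regular delta potentials of strength $\lambda$.

Because $h(2^{-n}z)\le2^{-n\beta}h(z)$ for $n\ge0$, the function $u=\max(h,0)$ vanishes near $F\setminus\{0\}$. It is continuous, and by scaling it has finite energy near $z=0$. Fix $k>m$. For small $|z|$ we have $\triangle h=1/|z|\ge k^2h$ wherever $h>0$, so $u$ is a subsolution off $K_1$.

Compare $u$ with the positive function $w_1$ defined as above, in a thin neighbourhood of the set $K_1\cap\{z=0\}$. On the boundary of this neighbourhood the support of $u$ is compact and does not meet $K_1$, so $w_1\ge cu$ there. The maximum principle gives $w_1\ge cu$ inside. By Eq.~(\ref{mono}), $W_{k'}(x,x)\ge W_k(x,x)\ge w_1(x)^2$ for all $k'\le k$. Hence $\Phi_1\ge c|z|^{2\beta}$ in the part of the neighbourhood with ${\rm Re}\,z\le0$, and $S_1(r)\ge cr^{2\beta}$. Equation (\ref{main}) now gives, for large $\lambda$,
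\be\label{slow}
E-E_D\ge c\,\lambda^{-2\beta}.
\ee
Here $\beta$ may be as small as we wish.

\section{Conclusion}

The subtraction of Ref.~\cite{Khu} was introduced to make the Dirichlet limit finite. We have determined how this limit is approached for any number of bodies of arbitrary shape obeying Eq.~(\ref{skin}). By Eq.~(\ref{main}), the error of the Dirichlet idealization is fixed, up to constant factors, by the skin depth and by a quantity of the Dirichlet problem alone. By Eq.~(\ref{uniform}), the relative error is small for all regular shapes at once when the skin depth is small compared with the gap, the regularity length and the Compton length.

The models show which rates occur. (i) Closed Lipschitz surfaces give $1/\lambda$, with the integrated Casimir pressure as coefficient, and no regular shape gives a faster rate. (ii) A step of width $\epsilon$ gives $\max(1/\lambda,\sqrt{\epsilon/\lambda})$. (iii) A smooth edge always gives $\ln\lambda/\lambda$, with the coefficient (\ref{edge}). (iv) A suitable grating converges more slowly than any prescribed power.

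The proofs rely on the maximum principle and on the sign of the potentials. They do not cover the attractive potentials of Ref.~\cite{Khu} or the self-interacting field, and they concern the energy rather than the force. The best constants in Eq.~(\ref{main}) and the best exponent in Eq.~(\ref{uniform}) have not been found.

\end{document}
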